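\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}[1]{\mathbb{P}\left( #1 \right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{A solvable non-Liouville group\\ with return probability exponent $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Kotowski and Vir\'ag that a non-Liouville group can have return probability exponent at most $1/2$. Our group is solvable, has two generators, and satisfies $p_{2n}(e,e) \geq e^{-C\sqrt{n}\log n}$. It acts on the states of a lamplighter who carries a sign along a line with very few lamps. A bounded harmonic function is given by a formula, and the return probability is estimated by a direct count.
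\end{abstract}

\section{Introduction}

Let $\mu$ be a symmetric, finitely supported probability measure whose support generates a group $G$. The \emph{return probability} $p_{2n}(e,e)$ of the associated random walk often decays like $e^{-n^{\gamma}}$ for some $\gamma$. Such an exponent need not exist, so one works with the \emph{upper return probability exponent}
\[
\overline{\gamma} = \limsup_{n \to \infty} \frac{\log |\log p_{2n}(e,e)|}{\log n}.
\]
A second feature of the walk is the \emph{Liouville property}, which says that all bounded $\mu$-harmonic functions on $G$ are constant. The lamplighter groups $\Z_2 \wr \Z^d$ illustrate both notions. Their exponent is $d/(d+2)$ \cite{PSC}, and they are Liouville exactly when $d \leq 2$ \cite{KaiV}.

Following work of Gournay \cite{Gou}, Saloff-Coste and Zheng \cite{SZ1} proved that $\overline{\gamma} < 1/2$ implies the Liouville property. Peres and Zheng \cite{PZ} weakened the hypothesis to $-\log p_{2n}(e,e) = o(\sqrt{n})$, under a mild regularity condition. Kotowski and Vir\'ag \cite{KV} showed that the threshold $1/2$ cannot be raised. Their example is a permutational wreath product over a \emph{bubble group}, a construction related to that of Amir and Kozma \cite{AK} and studied further in \cite{SZ2, PZ}. We know of no proof of their theorem that avoids these groups.

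The purpose of this paper is to prove the theorem with a simpler group. The first sentence below is \cite[Theorem 1.1]{KV}, and the second records what our example adds.

\begin{theorem}\label{th:main}
Some finitely generated group $G$ carries a symmetric, finitely supported probability measure $\mu$, with generating support, for which the Liouville property fails and $\overline{\gamma} \leq 1/2$. One can take $G$ to be two-generated and solvable, with
\[
p_{2n}(e,e) \geq e^{-C\sqrt{n}\log n} \qquad \text{for all } n \geq 2.
\]
\end{theorem}

The proof uses no outside results. A closing remark, independent of the proof, shows that $\sqrt{n}\log n$ cannot be replaced by $\sqrt{n}$ for any group.

\subsection*{Idea of the construction}

Consider a lamplighter on $\Z$, and remove almost all of the lamps, so that those left in $[1,m]$ have about $m \log^2 m$ configurations. Counting his position as well, the lamplighter has about $m^2 \log^2 m$ states in the window $[-m,m]$, slightly more than a walker in the plane. Now give him a sign, which he can change only at the origin and only when all lamps are off. Our group is generated by two permutations of the resulting states, ``step'' and ``switch''.

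The factor $\log^2 m$ is enough for the sign to be remembered forever. This is expressed by a bounded harmonic function that depends only on the sign and on how far to the right the lamplighter or a lit lamp can be found. On the other hand, a trajectory that stays in $[-m,m]$ yields a group element described by about $m^2 \log^2 m$ bits. Staying there for $n$ steps has probability at least $e^{-2n/m^2}$, and the two costs balance when $m$ is close to $n^{1/4}$.

Several ingredients come from earlier work. From \cite{KV} we take the plan of working just above dimension two, the sequence $\lceil 2^k/k^2 \rceil$, and the combination of confinement on $\Z$ with the Cauchy--Schwarz inequality. The action of $\Z_2 \wr \Z$ on positions and configurations of a sparse set of lamps appears in Le Boudec and Matte Bon \cite{LM}, where it is used to prescribe the growth of Schreier graphs. Our sign plays the role of the lamp at the root in the stabilization argument of \cite{KaiV, BE}, and harmonic functions of the form ``sign times potential'' appear in \cite{BDKY, AK}.

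The simplification comes from using this action in place of a bubble graph. A word moves the position of every state by the same amount, and its lamp switches commute, so its whole action fits in one formula. This replaces the displacement and inverted orbit bounds of \cite{KV}, and the count of group elements by types of balls. The explicit harmonic function replaces the flow criterion for transience and the theorem that passes from transience to the Poisson boundary.

\subsection*{Structure of the paper and notation}

Section \ref{sec:prelim} describes the random walk and Section \ref{sec:group} defines the group. Section \ref{sec:bounds} estimates the probability of confinement and counts the elements reached under it. The harmonic function is given in Section \ref{sec:liouville}. In Section \ref{sec:return} we choose where to put the lamps and prove Theorem \ref{th:main}.

We write $f \lesssim g$ if $f \leq Cg$ for an absolute constant $C$. Intervals consist of integers, and $\triangle$ denotes symmetric difference.

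\section{Preliminaries}\label{sec:prelim}

Let $G$ be generated by an element $a$ and an involution $b$. The \emph{switch-walk-switch} measure $\mu$ is the law of
\[
b^{\varepsilon} a^{\xi} b^{\varepsilon'},
\]
where $\varepsilon, \varepsilon' \in \{0,1\}$ and $\xi \in \{-1,1\}$ are independent and uniform. It is symmetric and finitely supported. Its support contains $a$ and $ab$, and therefore generates $G$.

Let $Z_n = g_1 \cdots g_n$ be the random walk with independent steps $g_t = b^{\varepsilon_t} a^{\xi_t} b^{\varepsilon'_t}$ of this form, so that $p_{2n}(e,e) = \pr{Z_{2n} = e}$. Then $X_n = \xi_1 + \dots + \xi_n$ is a simple random walk on $\Z$. Put $b_i = a^i b a^{-i}$. Moving all powers of $a$ to the right gives
\begin{equation}\label{eq:walk}
Z_n = b_{X_0}^{\varepsilon_1} b_{X_1}^{\varepsilon'_1} \cdots b_{X_{n-1}}^{\varepsilon_n} b_{X_n}^{\varepsilon'_n} \, a^{X_n}.
\end{equation}

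A function $f : G \to \R$ is \emph{harmonic} if $f(g) = \E f(g g_1)$ for all $g \in G$. Suppose $G$ acts on a set $S$ from the right, with the action written $v.g$. If $h : S \to \R$ satisfies $h(v) = \E h(v.g_1)$ for all $v \in S$, then $g \mapsto h(o.g)$ is harmonic for any $o \in S$.

\section{The sparse lamplighter group}\label{sec:group}

Fix a set $D \subseteq \{1,2,\dots\}$ of \emph{lamps}. For $x \geq 0$ let
\[
N(x) = 2^{|D \cap [1,x]|}
\]
be the number of configurations of the lamps up to $x$. Let $S$ be the set of triples $(x,Y,z)$, where $x \in \Z$ is the \emph{position}, $Y \subseteq D$ is the finite set of \emph{lit} lamps, and $z \in \{-1,1\}$ is the \emph{sign}. The root is $o = (0,\emptyset,1)$. Define two permutations of $S$ by
\[
(x,Y,z).a = (x+1,Y,z), \qquad
(x,Y,z).b =
\begin{cases}
(x, Y \triangle \{x\}, z) & \text{if } x \in D,\\
(x, Y, -z) & \text{if } x = 0 \text{ and } Y = \emptyset,\\
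(x,Y,z) & \text{otherwise.}
\end{cases}
\]
Note that $b$ is an involution. Let $G = G(D)$ be the group of permutations generated by $a$ and $b$, with the measure $\mu$ of Section \ref{sec:prelim}.

The group $G$ is solvable, of derived length at most $3$. Indeed, each of its elements has the triangular form $(x,Y,z) \mapsto (x+k,\, Y \triangle U(x),\, z\,\sigma(x,Y))$. Elements of the commutator subgroup have $k=0$. Elements of the second derived subgroup also have $U \equiv \emptyset$, and such maps commute.

\section{Bounds on confined trajectories}\label{sec:bounds}

Fix an integer $m \geq 2$, and let $A_{n,m}$ be the event that $|X_t| < m$ for all $t \leq n$. We include the proof of the following classical estimate.

\begin{lemma}\label{lm:confine}
For all $n \geq 0$ we have $\pr{A_{n,m}} \geq e^{-2n/m^2}$.
\end{lemma}

\begin{proof}
Let $\varphi(x) = \cos \frac{\pi x}{2m}$ and $\lambda = \cos \frac{\pi}{2m}$. Since $\varphi(\pm m) = 0$ and $\varphi(x-1) + \varphi(x+1) = 2\lambda \varphi(x)$,
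\[
\E[\varphi(X_{n+1}); A_{n+1,m}] = \E[\varphi(X_{n+1}); A_{n,m}] = \lambda\, \E[\varphi(X_n); A_{n,m}].
\]
Hence $\pr{A_{n,m}} \geq \E[\varphi(X_n); A_{n,m}] = \lambda^n$. Finally, $\lambda \geq 1 - \frac{\pi^2}{8m^2} \geq e^{-2/m^2}$ for $m \geq 2$.
\end{proof}

Let $H_m$ be the subgroup generated by the elements $b_i$ with $|i| \leq m$. By \eqref{eq:walk}, on the event $A_{n,m}$ we have $Z_n \in H_m a^{X_n}$.

\begin{lemma}\label{lm:count}
We have $\log_2 |H_m| \leq (2m+1)(1 + N(2m))$.
\end{lemma}

\begin{proof}
Acting on $(x,Y,z)$, the element $b_i$ keeps the position and toggles the lamp at $x+i$, if there is one. It flips the sign exactly when $x = -i$ and $Y = \emptyset$. Write $g \in H_m$ as a word in these generators, and let $I \subseteq [-m,m]$ be the set of indices that occur an odd number of times. Then
\[
(x,Y,z).g = \bigl(x,\; Y \triangle ((x+I) \cap D),\; z\,\sigma(x,Y)\bigr)
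\]
for some function $\sigma$ with values $\pm 1$.

Suppose that $\sigma(x,Y) = -1$. Then some letter of the word flips the sign, so $|x| \leq m$ and all lamps are off at that moment. The earlier letters toggle only lamps in $[x-m,x+m]$, so $Y \subseteq D \cap [1,2m]$. There are $(2m+1)N(2m)$ pairs $(x,Y)$ with $|x| \leq m$ and $Y \subseteq D \cap [1,2m]$. The permutation $g$ is determined by the values of $\sigma$ on these pairs, together with the $2m+1$ bits describing $I$.
\end{proof}

\section{Liouville property}\label{sec:liouville}

For a state $v = (x,Y,z)$ define
\[
r(v) = \max (Y \cup \{0,x\}), \qquad h(v) = z \sum_{0 \leq j < r(v)} \frac{1}{N(j)}.
\]

\begin{theorem}\label{th:harmonic}
If $\sum_{j \geq 0} 1/N(j) < \infty$, then $g \mapsto h(o.g)$ is a nonconstant bounded harmonic function on $G$.
\end{theorem}

\begin{proof}
The function is bounded by assumption, and it equals $0$ at $e$ and $1$ at $a$. Toggling the lamp at $x$ does not change $Y \cup \{0,x\}$, and $h$ vanishes at the states where $b$ flips the sign. Thus $h(v.b) = h(v)$ for all $v$, and the second switch in a step can be ignored. It remains to check that
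\[
\E h(v.b^{\varepsilon} a^{\xi}) = h(v) \qquad \text{for every } v = (x,Y,z).
\]
Write $r = r(v)$. There are three cases.

\smallskip
\noindent (1) $x < r$. Then $r = \max(Y \cup \{0\})$. The switch changes neither this maximum nor the sign, and the new position is at most $r$. So $h$ does not change.

\smallskip
\noindent (2) $x = r = 0$. Then $Y = \emptyset$, so the switch makes the sign uniform, independently of $\xi$. Both sides are $0$.

\smallskip
\noindent (3) $x = r \geq 1$. The sign does not change. A step to the right raises $r$ by one. A step to the left lowers $r$ by one if no lamp is lit at $x$ after the switch, and otherwise leaves $r$ unchanged. The probability that no lamp is lit at $x$ after the switch is $1/2$ for $x \in D$ and $1$ for $x \notin D$. In both cases it equals $N(x-1)/N(x)$. The expected change of $h$ is therefore
\[
\frac{z}{2} \cdot \frac{1}{N(x)} - \frac{z}{2} \cdot \frac{N(x-1)}{N(x)} \cdot \frac{1}{N(x-1)} = 0. \qedhere
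\]
\end{proof}

\section{Lower bound on return probability}\label{sec:return}

We now choose the lamps. Let $\alpha_k = \lceil 2^k/k^2 \rceil$ and $d_k = \alpha_1 + \dots + \alpha_k$, with $d_0 = 0$, and take $D = \{d_1, d_2, \dots\}$. Then $N(x) = 2^k$ for $d_k \leq x < d_{k+1}$, so
\begin{equation}\label{eq:sum}
\sum_{x \geq 0} \frac{1}{N(x)} = \sum_{k \geq 0} \frac{\alpha_{k+1}}{2^k} < \infty.
\end{equation}
If $x \geq d_1 = 2$ and $N(x) = 2^k$, then $x \geq \alpha_k \geq 2^k/k^2$. This gives $k \lesssim \log x$, and hence
\begin{equation}\label{eq:growth}
N(x) \leq k^2 x \lesssim x \log^2 x.
\end{equation}

\begin{theorem}\label{th:return}
For this $D$ and all $n \geq 2$ we have $-\log p_{2n}(e,e) \lesssim \sqrt{n} \log n$.
\end{theorem}

\begin{proof}
For $m \geq 2$ let $W = \{ g a^k : g \in H_m,\ |k| \leq m \}$. On the event $A_{n,m}$ we have $Z_n \in W$. The symmetry of $\mu$, the Cauchy--Schwarz inequality and Lemma \ref{lm:confine} give
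\[
p_{2n}(e,e) = \sum_{g \in G} \pr{Z_n = g}^2 \geq \frac{\pr{Z_n \in W}^2}{|W|} \geq \frac{e^{-4n/m^2}}{(2m+1)|H_m|}.
\]
By Lemma \ref{lm:count} and \eqref{eq:growth},
\[
-\log p_{2n}(e,e) \lesssim \frac{n}{m^2} + m^2 \log^2 m.
\]
Now take $m = 1 + \lceil n^{1/4}/\sqrt{\log n}\, \rceil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $G = G(D)$ for the set $D$ above, with its switch-walk-switch measure. This group is two-generated and solvable by Section \ref{sec:group}. It is non-Liouville by \eqref{eq:sum} and Theorem \ref{th:harmonic}. Theorem \ref{th:return} is the required bound on the return probability, and it implies $\overline{\gamma} \leq 1/2$.
\end{proof}

\begin{remark}
For any $\delta > 0$, the same proof with $\alpha_k = \lceil 2^k/k^{1+\delta} \rceil$ gives a non-Liouville group with $-\log p_{2n}(e,e) \leq C_\delta \sqrt{n}\, (\log n)^{(1+\delta)/2}$.
\end{remark}

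\begin{remark}
Some unbounded factor next to $\sqrt{n}$ is necessary: every non-Liouville pair $(G,\mu)$ as in the introduction satisfies
\[
-\log p_{2n}(e,e)/\sqrt{n} \longrightarrow \infty.
\]
In particular, the exponent of our example is exactly $1/2$. The critical case is posed as a question in the introduction of \cite{PZ}. We have not seen it settled elsewhere, so we give the argument.

Let $\mu_t$ be the law of $Z_t$. By the entropy criterion and the Shannon theorem for random walks \cite{Der, KaiV}, if $(G,\mu)$ is non-Liouville then $-\frac{1}{t} \log \mu_t(Z_t)$ converges almost surely to a constant $\eta > 0$. So we can write $\mu_t = \nu + \rho$ with $\nu, \rho \geq 0$, where $\|\nu\|_\infty \leq e^{-\eta t/2}$ and the total mass $\delta_t$ of $\rho$ tends to $0$ as $t \to \infty$. Expanding according to the first factor $\nu$,
\[
\mu_{kt} = \rho^{*k} + \sum_{j=0}^{k-1} \rho^{*j} * \nu * \mu_{(k-1-j)t}.
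\]
Convolution with a measure of mass at most $1$ does not increase the supremum norm. Hence $p_{2n}(e,e) \leq \delta_t^k + k e^{-\eta t/2}$ whenever $kt \leq 2n$. Taking $t = \lceil M\sqrt{n}\, \rceil$ and $k = \lfloor 2n/t \rfloor$ shows that the lower limit of $-\log p_{2n}(e,e)/\sqrt{n}$ is at least $\eta M/2$, for every $M > 0$.
\end{remark}

\end{document}
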